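\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\dq}{\delta_{\rm CKM}}
\newcommand{\dl}{\delta_{\rm PMNS}}
\newcommand{\Jq}{J_{\rm CKM}}
\newcommand{\Jl}{J_{\rm PMNS}}
\newcommand{\nh}{{\rm h}}
\newcommand{\R}[1]{\mathcal R_{#1}}
\newcommand{\rv}[2]{\hat r_{[#1]#2}}
\newcommand{\id}{\mathbf 1}
\newcommand{\Br}{{\rm Br}}
\newcommand{\im}{{\rm Im}}
\newcommand{\re}{{\rm Re}}

\begin{document}

\begin{center}
{\large\bf The exact relation between $\dq$ and $\dl$ from a common vacuum phase,
and the Higgs flavour violation that it requires}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the two Higgs doublet model with a flavoured $\mathbb Z_2$ symmetry in which one vacuum phase makes both the CKM and the PMNS matrices complex. The two CP phases had been related numerically in a special case, with four flavour parameters set to zero. We obtain the relation in closed form for the whole model. It contains only the mixing matrices and the flavour changing Higgs couplings of quarks and charged leptons. We also prove that the scalar potential does not let these couplings be small. If the 125 GeV state is the lightest neutral scalar, each Jarlskog invariant is bounded by a sum of its flavour changing couplings, with weights fixed by the mixing matrix and with no free parameter. The constant in the bound is optimal. For a negligible $e\mu$ coupling it gives $\Br(\nh\to e\tau)+\Br(\nh\to\mu\tau)\geq1.9\times10^{-3}\sin^2\dl$, normalised to the Standard Model width. The Minimal Flavour Violation model previously singled out as viable requires $\Br(\nh\to e\tau)\geq2.9\times10^{-3}$, which is above the ATLAS and CMS limits.
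\end{abstract}

\section{Introduction}

The phases $\dq$ and $\dl$ of the quark and lepton mixing matrices are unrelated when they come from complex Yukawa couplings. If CP is broken by the vacuum \cite{Lee}, they have one source, and one can ask what the first implies for the second. Alves, Botella, Branco, Cornet-Gomez and Nebot \cite{ABBCN} addressed this question in a two Higgs doublet model (2HDM) of the generalised Branco--Grimus--Lavoura type \cite{BGL,gBGL}, whose quark sector had been built in \cite{NBB}. In this model a complex mixing matrix needs scalar flavour changing neutral couplings (SFCNC). A count of parameters in \cite{ABBCN} indicated that measuring the SFCNC would connect the two phases, but no formula was given. An explicit result was obtained by imposing four zeros, which leads to 81 models with Minimal Flavour Violation (MFV). One of them was found viable. A fit gave $\dl=293^\circ$ or $126^\circ$, and the rates of $t\to\nh c$ and $\nh\to e\tau$ were estimated from the scan in \cite{NBB}.

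In this paper we remove the four assumptions, and we need neither a fit nor a scan. There are three results.
\begin{itemize}
\item[(i)] An exact formula for the Jarlskog invariant $J$ \cite{Jarlskog}, eq.~\eqref{eq:J}. It gives the general relation between the two phases, eqs.~\eqref{eq:general} and \eqref{eq:window}.
\item[(ii)] A lower bound on the departure of the Higgs boson $\nh$ from alignment, in terms of the vacuum phase, eq.~\eqref{eq:xi}.
\item[(iii)] An inequality between $J$ and the SFCNC of $\nh$ from which all other model parameters have disappeared, eq.~\eqref{eq:main}.
\end{itemize}

The closest earlier results are the following. Reference \cite{NBB} has a lengthy general expression for $\Jq$, its eq.~(36). Its eq.~(44), an example with a single flavour changing transition, is a special case of (i). That example has recently been used in \cite{Otsuka}. The scalar mass matrix is also given in \cite{NBB}. It is known that spontaneous CP violation with a softly broken $\mathbb Z_2$ requires some misalignment \cite{GOO}, and (ii) says how much. In the generic 2HDM with spontaneous CP violation there are lower bounds on charged Higgs couplings \cite{NTZ}, but $\nh$ can be exactly aligned \cite{MY}, so that (iii) has no counterpart there. Other ways of obtaining $\dl$ from the vacuum were studied in \cite{HeTsai,ABMN}. For the MFV models we use the rephasing invariants of \cite{Yang}.

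Section \ref{sec:model} recalls the model. The Jarlskog invariants are computed in section \ref{sec:J}, and the SFCNC are bounded in section \ref{sec:size}. Section \ref{sec:rel} gives the relation between the phases, and section \ref{sec:pheno} compares the results with data. The appendices contain the decay rates and inputs, the MFV models, and the proof of optimality. We work at tree level. All the numbers that we obtain follow by substitution in closed formulae.

\section{The model}\label{sec:model}

We use the conventions of \cite{ABBCN}. All couplings are real. The fields $\Phi_2$, $Q_{L3}$ and $L_{L3}$ are odd under a $\mathbb Z_2$, and all others, including three $\nu_R$, are even. Thus $\Phi_1$ generates the first two rows of each fermion mass matrix and $\Phi_2$ the third. With $x_j=\Phi_j^\dagger\Phi_j$, the potential is
\begin{multline}\label{eq:pot}
\mathscr V=\mu_{11}^2x_1+\mu_{22}^2x_2+2\mu_{12}^2\,\re(\Phi_1^\dagger\Phi_2)
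+\lambda_1x_1^2+\lambda_2x_2^2+2\lambda_3x_1x_2\\
+2\lambda_4|\Phi_1^\dagger\Phi_2|^2+2\lambda_5\,\re\big[(\Phi_1^\dagger\Phi_2)^2\big].
\end{multline}
The vacuum is $\langle\Phi_1^0\rangle=v_1/\sqrt2$, $\langle\Phi_2^0\rangle=v_2e^{i\theta}/\sqrt2$, with $v_1=vc_\beta>0$ and $v_2=vs_\beta>0$. We write $c_x,s_x,t_x$ for $\cos x,\sin x,\tan x$.

Let $\varphi_3(x)={\rm diag}(1,1,e^{ix})$. Each mass matrix is a real matrix multiplied on the left by $\varphi_3(\theta)$, for $f=d,e$, or by $\varphi_3(-\theta)$, for $f=u,\nu$. The CKM and PMNS matrices are therefore
\begin{equation}\label{eq:VU}
V=O_u^T\,\varphi_3(2\theta)\,O_d,\qquad U=O_e^T\,\varphi_3(-2\theta)\,O_\nu,
\end{equation}
with arbitrary real orthogonal $O_f$. The third row of $O_f$ is a unit vector $\rv{f}{}$. Since $\Jq\neq0$, we have $\sin2\theta\neq0$.

The Higgs basis is $H_1=c_\beta\Phi_1+s_\beta e^{-i\theta}\Phi_2$, $H_2=s_\beta\Phi_1-c_\beta e^{-i\theta}\Phi_2$. The neutral components are $(v+H^0+iG^0)/\sqrt2$ and $(R^0+iI^0)/\sqrt2$. The 125 GeV state is $\nh=\R{11}H^0+\R{21}R^0+\R{31}I^0$, with $\mathcal R$ orthogonal. For $i\neq j$ its couplings are \cite{ABBCN}
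\begin{equation}\label{eq:hff}
\mathscr L\supset(t_\beta+t_\beta^{-1})(\R{21}\pm i\R{31})\,\rv{f}{i}\rv{f}{j}\,\frac{m_{f_j}}{v}\,\nh\,\bar f_{Li}f_{Rj}+{\rm h.c.},
\end{equation}
with the upper sign for $f=d,e$. In units of $m_{f_j}/v$, their moduli are
\begin{equation}\label{eq:y}
y^f_{ij}=\xi\,|\rv{f}{i}\rv{f}{j}|,\qquad \xi\equiv(t_\beta+t_\beta^{-1})\sqrt{1-\R{11}^2}.
\end{equation}
We also write $y_{ct}$, $y_{e\tau}$, and so on. These are the quantities measured by decay rates, see appendix \ref{app:rates}.

A real Majorana mass for the $\nu_R$ may be added. The seesaw matrix is then $\varphi_3(-\theta)\,\hat m\,\varphi_3(-\theta)$ with $\hat m$ real and symmetric, and $U$ keeps the form \eqref{eq:VU} up to phases of its columns. Our rephasing invariant results for quarks and charged leptons hold in that case too.

\section{The CKM and PMNS invariants in closed form}\label{sec:J}

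Let $(X,\phi,a,b)$ stand for $(V,2\theta,\rv{u}{},\rv{d}{})$ or for $(U,-2\theta,\rv{e}{},\rv{\nu}{})$. Let $O$ be $O_u^TO_d$ or $O_e^TO_\nu$, and set $\epsilon=\det O=\pm1$ and $z=e^{i\phi}$. Then $Ob=a$, and eq.~\eqref{eq:VU} becomes
\begin{equation}\label{eq:X}
X=\big[\id+(z-1)aa^T\big]O=W+z\,ab^T,\qquad W\equiv O-ab^T.
\end{equation}
The matrix $W$ is real, and
\begin{equation}\label{eq:W}
a^TW=0,\qquad W^TW=\id-bb^T,\qquad \det X=\epsilon z.
\end{equation}
From now on, whenever $i,j,k$ appear together, $i$ and $j$ are the two indices different from $k$.

We claim that $J=\im(X_{11}X_{22}X_{12}^*X_{21}^*)$ is given, for all values of the parameters, by
\begin{equation}\label{eq:J}
\boxed{\;J=\epsilon\,K\sin\phi,\qquad K\equiv\sum_{k=1}^3a_ia_j\,X_{k1}X_{k2}X_{k3}^*\;}
\end{equation}
The proof has three steps. In each, $O$ and $a$ are fixed and $\phi$ varies. We set $p=a_1a_2a_3b_1b_2b_3$.

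\begin{enumerate}
\item \emph{Dependence of $J$ on $\phi$.} Unitarity gives $X_{11}X_{22}-X_{12}X_{21}=X_{33}^*\det X$, and so $J=-\epsilon\,\im(X_{11}X_{22}X_{33}/z)$. By eq.~\eqref{eq:X},
\[
X_{11}X_{22}X_{33}=q_0+q_1z+q_2z^2+pz^3
\]
with real $q_n$. Hence
\begin{equation}\label{eq:step1}
J=\epsilon\,(q_0-q_2-2p\cos\phi)\sin\phi .
\end{equation}

\item \emph{Dependence of $K$ on $\phi$.} Consider the symmetric trilinear form $T(x,x',x'')=\sum_ka_ia_j\,x_kx'_kx''_k$. It satisfies
\[
T(a,x,x')=a_1a_2a_3\;x\cdot x'.
\]
By eq.~\eqref{eq:W}, the columns $w_l$ of $W$ obey $a\cdot w_l=0$, and $w_l\cdot w_m=-b_lb_m$ for $l\neq m$. Now expand
\[
K=T\big(w_1+zb_1a,\;w_2+zb_2a,\;w_3+z^{-1}b_3a\big).
\]
The terms with $a$ in one argument add up to $-p(2z+z^{-1})$. Those with $a$ in two arguments vanish. The term with $a$ in all three is $pz$. Hence
\begin{equation}\label{eq:step2}
K=T(w_1,w_2,w_3)-2p\cos\phi .
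\end{equation}

\item \emph{Comparison at $\phi=0$.} By eqs.~\eqref{eq:step1} and \eqref{eq:step2}, $\epsilon J/\sin\phi-K$ does not depend on $\phi$. We evaluate it as $\phi\to0$, where $X=(\id+i\phi S)O+\mathcal O(\phi^2)$ with $S=aa^T$. The derivative $J'(0)$ is linear in the real symmetric matrix $S$. The diagonal entries of $S$ only rephase rows, so they do not contribute. The coefficient of $S_{12}=S_{21}$ is
\[
(O_{11}O_{12}+O_{21}O_{22})(O_{12}O_{21}-O_{11}O_{22})=(-O_{31}O_{32})(-\epsilon\,O_{33}).
\]
Cyclic permutations of the rows preserve $J$ and $\epsilon$, and give the coefficients of $S_{23}$ and $S_{13}$. Thus $J'(0)=\epsilon\sum_ka_ia_jO_{k1}O_{k2}O_{k3}=\epsilon K(0)$. The constant is zero, which proves eq.~\eqref{eq:J}.
\end{enumerate}

The transpose $X^T$ has the same $J$, and has the form \eqref{eq:X} with $a\leftrightarrow b$. So eq.~\eqref{eq:J} also holds with $b$ in place of $a$ and columns in place of rows.

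The modulus of $K$ does not depend on phase conventions. A rephasing of the fermions gives $X\to DXD'$, with $D,D'$ diagonal and unitary. The matrix $aa^T$ in eq.~\eqref{eq:hff} becomes $nn^\dagger$, with $n=Da$. Each of the three terms of $\sum_kn_in_jX_{k1}X_{k2}X_{k3}^*$ then acquires the same phase, $D'_{11}D'_{22}D'^{*}_{33}\det D$.

\section{CP violation and the size of SFCNC}\label{sec:size}

Let $\Pi^f_k$ be the product of the moduli of the three mixing matrix elements that involve the fermion $f_k$. For example,
\[
\Pi_u=|V_{ud}V_{us}V_{ub}|,\qquad \Pi_s=|V_{us}V_{cs}V_{ts}|,\qquad \Pi_\mu=|U_{\mu1}U_{\mu2}U_{\mu3}|.
\]
The three terms of $\xi K$ have moduli $y^f_{ij}\Pi^f_k$. Define
\begin{equation}
\Sigma_f^+=\sum_ky^f_{ij}\Pi^f_k,\qquad
\Sigma_f^-=\max\Big\{0,\;2\max_k\big(y^f_{ij}\Pi^f_k\big)-\Sigma_f^+\Big\}.
\end{equation}
Equation \eqref{eq:J} and the triangle inequality give
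\begin{equation}\label{eq:rho}
\Sigma_f^-\;\leq\;\rho\,|J|\;\leq\;\Sigma_f^+,\qquad \rho\equiv\frac{\xi}{|\sin2\theta|}.
\end{equation}
Here $J=\Jq$ for $f=u,d$ and $J=\Jl$ for $f=e,\nu$. The number $\rho$ is the same in the four sectors.

If $\rho$ could be made small by approaching alignment, eq.~\eqref{eq:rho} would allow $\nh$ to conserve flavour to any accuracy. We now show that the potential forces $\rho>1$.

With $\chi=\re(\Phi_1^\dagger\Phi_2)$, eq.~\eqref{eq:pot} reads
\begin{equation}\label{eq:squares}
\mathscr V=\mathscr V_0(x_1,x_2)+4\lambda_5\chi^2+2\mu_{12}^2\chi+2(\lambda_5-\lambda_4)\big(x_1x_2-|\Phi_1^\dagger\Phi_2|^2\big),
\end{equation}
where $\mathscr V_0$ is a quadratic polynomial. The last term vanishes for neutral fields. Since $s_\theta\neq0$, stationarity with respect to the relative phase gives $\mu_{12}^2=-4\lambda_5\langle\chi\rangle$. The two middle terms are then $4\lambda_5(\chi-\langle\chi\rangle)^2$ plus a constant, and $\mathscr V_0$ is stationary by itself. To first order in the fields, $x_1$ and $x_2$ depend only on $H^0$ and $R^0$, while
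\begin{equation}
\chi-\langle\chi\rangle=\frac v2\big[c_\theta(s_{2\beta}H^0-c_{2\beta}R^0)+s_\theta I^0\big].
\end{equation}
In the basis $(H^0,R^0,I^0)$ the mass matrix is therefore
\begin{equation}\label{eq:M}
\mathcal M^2=\begin{pmatrix}A&0\\0&0\end{pmatrix}+2\lambda_5v^2\,gg^T,\qquad
g=(c_\theta s_{2\beta},\,-c_\theta c_{2\beta},\,s_\theta)^T,
\end{equation}
where the real symmetric $2\times2$ block $A$ comes from $\mathscr V_0$. This agrees with eq.~(67) of \cite{NBB}, where $H_2$ has the opposite sign.

The third row of the eigenvalue equation for $\nh$ does not contain $A$. Dividing it by $2\lambda_5v^2s_\theta$, we find
\begin{equation}\label{eq:plane}
c_\theta s_{2\beta}\,\R{11}-c_\theta c_{2\beta}\,\R{21}+\eta\,s_\theta\,\R{31}=0,\qquad
\eta\equiv1-\frac{m_\nh^2}{\mathcal M^2_{33}},
\end{equation}
with $\mathcal M^2_{33}=2\lambda_5v^2s_\theta^2>0$. The Cauchy--Schwarz inequality, applied to the last two terms, gives
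\[
c_\theta^2s_{2\beta}^2\,\R{11}^2\leq(c_\theta^2c_{2\beta}^2+\eta^2s_\theta^2)(1-\R{11}^2).
\]
Adding $c_\theta^2s_{2\beta}^2(1-\R{11}^2)$ to both sides,
\begin{equation}\label{eq:mis}
1-\R{11}^2\;\geq\;\frac{s_{2\beta}^2\,c_\theta^2}{c_\theta^2+\eta^2s_\theta^2}.
\end{equation}

We assume from now on that \emph{no neutral scalar is lighter than $m_\nh/\sqrt2\simeq88$ GeV}. This holds in particular when $\nh$ is the lightest one, as in \cite{NBB}. A diagonal entry of $\mathcal M^2$ is at least its smallest eigenvalue, so $\mathcal M^2_{33}\geq m_\nh^2/2$ and $|\eta|\leq1$. The denominator in eq.~\eqref{eq:mis} is then at most one. Since $t_\beta+t_\beta^{-1}=2/s_{2\beta}$, the angle $\beta$ cancels in $\xi$:
\begin{equation}\label{eq:xi}
1-\R{11}^2\geq s_{2\beta}^2c_\theta^2,\qquad \xi\geq2|\cos\theta|,\qquad \rho\geq\frac1{|\sin\theta|}>1.
\end{equation}
Inserting this in eq.~\eqref{eq:rho}, we obtain in each of the four sectors
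\begin{equation}\label{eq:main}
\boxed{\;|J|\;\leq\;y^f_{23}\,\Pi^f_1+y^f_{13}\,\Pi^f_2+y^f_{12}\,\Pi^f_3\;}
\end{equation}
This holds for all Yukawa couplings of the model, all $\theta$ and $\beta$, and all quartic couplings compatible with the assumption on the masses. References \cite{NBB,ABBCN} proved that $J\neq0$ requires some SFCNC in each sector. Equation \eqref{eq:main} shows that the observed Higgs boson must carry them, and fixes their minimal size. The right-hand side cannot be multiplied by any constant smaller than one, see appendix \ref{app:opt}.

\section{The exact relation between $\dq$ and $\dl$}\label{sec:rel}

Eliminating $\theta$ between the quark and the lepton versions of eq.~\eqref{eq:J}, we find
\begin{equation}\label{eq:general}
\boxed{\;\left|\frac{\Jl}{\Jq}\right|=
\frac{\big|\sum_kn_{[e]i}\,n_{[e]j}\,U_{k1}U_{k2}U_{k3}^*\big|}
{\big|\sum_kn_{[u]i}\,n_{[u]j}\,V_{k1}V_{k2}V_{k3}^*\big|}\;}
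\end{equation}
This is valid in any phase convention, with $n_{[f]}$ the rephased $\rv{f}{}$. The denominator is not zero because $\Jq\neq0$. No scalar parameter appears, and neither do the neutrino SFCNC, which cannot be measured.

Equation \eqref{eq:general} involves the phases of the SFCNC. If only decay rates are known, eq.~\eqref{eq:rho} still gives
\begin{equation}\label{eq:window}
\frac{\Sigma_e^-}{\Sigma_q^+}\;\leq\;\left|\frac{\Jl}{\Jq}\right|\;\leq\;\frac{\Sigma_e^+}{\Sigma_q^-},\qquad q=u,d,
\end{equation}
where the upper bound applies if $\Sigma_q^->0$. Neither \eqref{eq:general} nor \eqref{eq:window} needs the assumption on the scalar masses.

The interval \eqref{eq:window} is narrow when one term dominates each sum. It shrinks to a point when $\rv{e}{}$ and $\rv{q}{}$ each have a zero. Two zeros are thus enough to fix $|\Jl|$ from rates alone. In the standard parametrisation, $|J|/\Pi_1=s_{23}c_{23}|\sin\delta|$ for the first row. For $\rv{u}{1}=\rv{e}{1}=0$ the relation is then
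\begin{equation}\label{eq:mutau}
|\sin\dl|=\frac{y_{\mu\tau}}{y_{ct}}\;\frac{\sin2\theta_{23}^q}{\sin2\theta_{23}^\ell}\;|\sin\dq|,
\end{equation}
and for $\rv{u}{1}=\rv{e}{2}=0$ it is
\begin{equation}\label{eq:etau}
\frac{|\Jl|}{|U_{\mu1}U_{\mu2}U_{\mu3}|}=\frac{y_{e\tau}}{y_{ct}}\;s_{23}^qc_{23}^q\,|\sin\dq|.
\end{equation}
The square of eq.~\eqref{eq:etau} is a quadratic equation for $\cos\dl$, since $|U_{\mu1}|^2$ and $|U_{\mu2}|^2$ are linear in $\cos\dl$. Appendix \ref{app:opt} shows that, for given $\theta$ and $\rv{e}{}$, every solution of eq.~\eqref{eq:mutau} or \eqref{eq:etau} is realised in the model. In these cases there is therefore no further condition on $\dl$, and the sign of $\sin\dl$ is not predicted.

\section{Consequences for Higgs and top decays}\label{sec:pheno}

We use the central values in appendix \ref{app:rates}. We write $B_{\ell\tau}=\Gamma(\nh\to\ell\tau)/\Gamma(\nh_{\rm SM})$, summed over charges. Comparisons with experiment set a theoretical minimum against a published 95\% CL limit, and are not statistical combinations.

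When $\rv{f}{k}=0$, eq.~\eqref{eq:main} can be sharpened. Put $x=|J|/\Pi^f_k$. Equation \eqref{eq:J} gives $x=|\rv{f}{i}\rv{f}{j}\sin2\theta|\leq|s_\theta c_\theta|$, so that $s_\theta^2\leq\frac12(1+\sqrt{1-4x^2})$. Since $y^f_{ij}=\rho x\geq x/|s_\theta|$,
\begin{equation}\label{eq:single}
(y^f_{ij})^2\;\geq\;\tfrac12\Big(1-\sqrt{1-4x^2}\Big).
\end{equation}
For each value of $x$ this is the best possible bound (appendix \ref{app:opt}).

\subsection{Quark sector}

\begin{enumerate}
\item In the general model, eq.~\eqref{eq:main} for up quarks reads
\begin{equation}
\frac{y_{ct}}{0.038}+\frac{y_{ut}}{0.0034}+\frac{y_{uc}}{0.088}\;\geq\;1 .
\end{equation}
\item If $\rv{u}{1}=0$, then $\Br(t\to\nh c)\geq1.9\times10^{-4}$, with no assumption on the down sector. The ATLAS limit is $3.4\times10^{-4}$ \cite{ATLAStop}. An improvement by a factor of two tests this whole class of models.
\item No product $|\rv{d}{i}\rv{d}{j}|$ exceeds the second largest component $|\rv{d}{\rm Mid}|$. Equation \eqref{eq:J} thus gives
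\[
|\rv{d}{\rm Mid}|\geq\frac{|\Jq|}{\Pi_d+\Pi_s+\Pi_b}=2.8\times10^{-3}.
\]
This accounts for the bound $2\times10^{-3}$ found numerically, at 99\% CL, in \cite{NBB}.
\end{enumerate}

\subsection{Lepton sector}

\begin{enumerate}
\item The mixing angles give $\Jl=0.0335\sin\dl$ and $\Pi_e=0.0670$. For any $\dl$ we have $\Pi_\ell\leq\frac12|U_{\ell3}|(1-|U_{\ell3}|^2)$, which is $0.180$ for $\ell=\mu$ and $0.177$ for $\ell=\tau$. In the general model, eq.~\eqref{eq:main} therefore implies
\begin{equation}
|\sin\dl|\;\leq\;2.0\,y_{\mu\tau}+5.4\,y_{e\tau}+5.3\,y_{e\mu}.
\end{equation}
By the Cauchy--Schwarz inequality and eq.~\eqref{eq:rates},
\begin{equation}\label{eq:sumBR}
B_{e\tau}+B_{\mu\tau}\;\geq\;1.9\times10^{-3}\,\big(|\sin\dl|-5.3\,y_{e\mu}\big)^2
\end{equation}
whenever the bracket is positive.

\item The last term is expected to be negligible. The bound of \cite{HKZ} from $\mu\to e\gamma$, rescaled to the limit $1.5\times10^{-13}$ \cite{MEG}, corresponds to $y_{e\mu}\lesssim2\times10^{-3}$. This is only an estimate, since it assumes standard diagonal couplings and no cancellation against the other scalars. We have kept $y_{e\mu}$ explicit in eq.~\eqref{eq:sumBR} for that reason.

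\item CMS finds $\Br(\nh\to e\tau)<2.2\times10^{-3}$ and $\Br(\nh\to\mu\tau)<1.5\times10^{-3}$ \cite{CMS}. The ATLAS limits are $2.0\times10^{-3}$ and $1.8\times10^{-3}$ \cite{ATLAS}. The coupling $y_{e\mu}$ vanishes exactly in two cases, for which eq.~\eqref{eq:single} gives the following.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $\rv{e}{2}=0$ & $\rv{e}{1}=0$\\ \hline
$x$ at the best fit $\dl=1.186\pi$ \cite{Capozzi} & $0.128$ & $0.276$\\
Rate at the best fit & $B_{e\tau}\geq1.0\times10^{-3}$ & $B_{\mu\tau}\geq5.2\times10^{-3}$\\
Phases excluded by the CMS limits & $-0.53<\cos\dl<0.32$ & $|\sin\dl|>0.31$\\ \hline
\end{tabular}
\end{center}
In both cases maximal leptonic CP violation is already in conflict with the LHC limits. For $\rv{e}{2}=0$ it would need $B_{e\tau}\geq2.6\times10^{-3}$. Nothing has been assumed here about the SFCNC of quarks or neutrinos.

\item The model retained in \cite{ABBCN} has $\rv{u}{1}=\rv{d}{2}=\rv{e}{2}=\rv{\nu}{3}=0$. Appendix \ref{app:MFV} gives $2\theta=1.128$ modulo $\pi$ and $|\rv{e}{1}\rv{e}{3}|=0.202$. On every branch of $\theta$, eq.~\eqref{eq:xi} implies $\xi^2\geq2(1-|\cos2\theta|)=1.14$. Hence
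\begin{equation}\label{eq:kill}
B_{e\tau}\geq2.9\times10^{-3},
\end{equation}
which is above both the CMS and the ATLAS limits. The fitted parameters of \cite{ABBCN} give the same number. The bound falls to $2.2\times10^{-3}$ only when $\dq$, $\theta_{13}^\ell$ and $\theta_{23}^\ell$ are all lowered by $3\sigma$.

The range quoted in \cite{ABBCN} starts at $2.0\times10^{-3}$. That end corresponds to $\R{11}\simeq0.90$ together with $t_\beta\simeq1$. The potential does not allow this pair: for their value $2\theta=1.077$ and $t_\beta=1$, eq.~\eqref{eq:xi} requires $\R{11}\leq0.86$.
\end{enumerate}

\section*{Conclusions}

We have derived the relation between $\dq$ and $\dl$ for the whole framework of \cite{ABBCN}. It is eq.~\eqref{eq:general}, or eq.~\eqref{eq:window} in terms of rates. The same vacuum phase that makes the mixing matrices complex also keeps the Higgs boson away from alignment. Combining the two effects eliminates $\theta$ and $\beta$ and leaves eq.~\eqref{eq:main}, an optimal inequality among observables.

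The MFV example of \cite{ABBCN} conflicts with the present limits on $\nh\to e\tau$. The general model can be tested without any ansatz: unless $y_{e\mu}$ is large, a measurement of $\sin\dl\neq0$ sets a minimum for $\nh\to e\tau,\mu\tau$.

Our bounds are necessary conditions. We do not claim that the points which satisfy them pass other tests, such as electric dipole moments, meson mixing or Higgs signal strengths. Those tests can only remove points, so they leave the bounds intact.

\appendix

\section{Decay rates and inputs}\label{app:rates}

Neglecting the lighter fermion mass, eq.~\eqref{eq:hff} gives \cite{ABBCN}
\begin{equation}\label{eq:rates}
B_{\ell\tau}=0.0627\,y_{\ell\tau}^2,\qquad \Br(t\to\nh q)=0.13\,y_{qt}^2,
\end{equation}
where $0.0627$ is $\Br(\nh_{\rm SM}\to\tau\bar\tau)$. The LHC limits on $\nh\to\ell\tau$ apply to $(\sigma/\sigma_{\rm SM})\,\Br(\nh\to\ell\tau)$. In each production mode, the $ZZ$ signal strength is $\mu_{ZZ}=(\sigma/\sigma_{\rm SM})\,\R{11}^2\,\Gamma(\nh_{\rm SM})/\Gamma(\nh)$. Therefore
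\begin{equation}
\frac{\sigma}{\sigma_{\rm SM}}\,\Br(\nh\to\ell\tau)=\frac{\mu_{ZZ}}{\R{11}^2}\,B_{\ell\tau}\;\geq\;\mu_{ZZ}\,B_{\ell\tau}.
\end{equation}
A change in the production rate or in the total width thus matters only through $\mu_{ZZ}$. We take $\mu_{ZZ}=1$, which the inclusive measurements confirm to about 10\% \cite{Higgs}. The limit on $t\to\nh c$ assumes standard branching ratios for $\nh$.

For quarks we use \cite{PDG}
\[
s_{12}^q=0.22501,\quad s_{13}^q=0.003732,\quad s_{23}^q=0.04183,\quad \dq=1.147\pm0.026.
\]
These give $\Jq=3.12\times10^{-5}$ and
\[
(\Pi_u,\Pi_c,\Pi_t)=(0.818,\,9.16,\,0.352)\times10^{-3},\quad
(\Pi_d,\Pi_s,\Pi_b)=(1.88,\,9.00,\,0.156)\times10^{-3}.
\]
For leptons we use the normal ordering fit of \cite{Capozzi},
\[
\sin^2\theta_{12}^\ell=0.3047,\quad \sin^2\theta_{13}^\ell=0.02218,\quad \sin^2\theta_{23}^\ell=0.4908.
\]
The $3\sigma$ lower ends of the last two are $0.02049$ and $0.4439$. The central values give
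\[
|U_{\mu1}|^2=0.1627+0.0685\cos\dl,\quad |U_{\mu2}|^2=0.3574-0.0685\cos\dl,
\]
and $|U_{\mu3}|^2=0.4799$.

\section{MFV models}\label{app:MFV}

In an MFV model $a_k=b_l=0$ for some $k$ and $l$, both for quarks and for leptons. From $a^TX=zb^T$ we get $a_iX_{il}+a_jX_{jl}=0$, so that
\begin{equation}\label{eq:aa}
|a_ia_j|=\frac{|X_{il}X_{jl}|}{1-|X_{kl}|^2}.
\end{equation}
By eq.~\eqref{eq:X}, row $k$ and column $l$ of $X$ are real, and $\det X=\pm e^{i\phi}$. Hence $\phi$ equals, modulo $\pi$, the argument of the rephasing invariant
\begin{equation}
I_{kl}(X)=\frac{X_{kl}\,\det X}{\prod_{l'\neq l}X_{kl'}\;\prod_{k'\neq k}X_{k'l}}.
\end{equation}
Up to conventions, these are the invariants by which Yang \cite{Yang} expresses the phases of the nine parametrisations of Fritzsch and Xing \cite{FX}. Since $\phi$ is opposite for quarks and leptons, the model with $\rv{u}{k}=\rv{d}{l}=\rv{e}{m}=\rv{\nu}{n}=0$ obeys
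\begin{equation}\label{eq:81}
\im\big[I_{kl}(V)\,I_{mn}(U)\big]=0 .
\end{equation}
This covers all 81 models.

For the model of \cite{ABBCN}, $(k,l,m,n)=(1,2,2,3)$. In the standard parametrisation $2\theta=\dq-\arg(V_{cs}V_{ts})=1.128$ modulo $\pi$. In terms of the lepton angles, eq.~\eqref{eq:81} becomes
\begin{equation}
(c_{23}^2-s_{13}^2s_{23}^2)\cos\dl+(c_{23}^2+s_{13}^2s_{23}^2)\cot2\theta\,\sin\dl=-s_{13}\sin2\theta_{23}\cot2\theta_{12}.
\end{equation}
As a check, take the lepton angles of \cite{ABBCN} and their value $2\theta=1.077$. The equation reads $0.441\cos\dl+0.250\sin\dl=-0.056$. Its roots are $126^\circ$ and $293^\circ$, the two solutions of their fit.

The bound \eqref{eq:kill} extends to other MFV models. The quark patterns $(k,l)=(1,1)$, $(1,2)$, $(1,3)$, $(2,3)$, $(3,3)$ give $|\sin2\theta|=1.00$, $0.90$, $0.91$, $0.91$, $1.00$, so all five have $\xi^2\geq1.14$. There are six lepton patterns with $y_{e\mu}=0$. Equation \eqref{eq:aa} gives $0.202$ for $(m,n)=(2,3)$, and more than $0.31$ for the other five, for any $\dl$. In all these 30 models, either $B_{e\tau}$ or $B_{\mu\tau}$ is at least $2.9\times10^{-3}$. The remaining 51 models were discarded in \cite{ABBCN} on other grounds, which we have not re-examined.

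\section{Optimality}\label{app:opt}

\paragraph{Yukawa sector.}
Let $X$ be any unitary matrix with $J\neq0$, and let $a$ be a real unit vector with $a_k=0$. Suppose that $|a_ia_j\sin\phi|=|J|/\Pi_k$. We show that $X$ has the form \eqref{eq:X} up to rephasing.

Permute the rows so that $k=1$. By the standard parametrisation, we may take $X=R_{23}(\theta_{23})\,\varphi_3(\delta)\,O'$, with $R_{23}$ a rotation in the 2--3 plane and $O'$ real orthogonal. Put $G=\id+(e^{i\phi}-1)aa^T$. Both $XX^T$ and $GG^T$ are block diagonal, with a first entry 1 and a symmetric unitary $2\times2$ block. The off-diagonal entries of the two blocks have moduli $2s_{23}c_{23}|\sin\delta|=2|J|/\Pi_1$ and $2|a_2a_3\sin\phi|$, which are equal by hypothesis.

Any symmetric unitary $2\times2$ matrix $S$ with $|S_{12}|=s$ can be brought to the form
\[
\begin{pmatrix}\sqrt{1-s^2}&is\\ is&\sqrt{1-s^2}\end{pmatrix}
\]
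by $S\to DSD$, with $D$ diagonal and unitary. Hence $DXX^TD=GG^T$ for some diagonal unitary $D$. The matrix $O=G^{-1}DX$ is then both unitary and orthogonal, so it is real. Thus $DX=GO$, which is eq.~\eqref{eq:X}.

\paragraph{Scalar sector.}
Fix $\beta$, $\theta$ and $0<\eta<1$. This fixes $\lambda_5>0$. We construct a potential for which eq.~\eqref{eq:mis} is an equality.

Let $\vec h=(\R{11},\R{21},\R{31})$ be the normalised projection of $(1,0,0)$ on the plane \eqref{eq:plane}. It saturates eq.~\eqref{eq:mis}, and $\R{11}\neq0$. The block $A$ in eq.~\eqref{eq:M} is arbitrary, because the three quartic coefficients of $\mathscr V_0$ are free. Choose it so that the first two rows of $\mathcal M^2\vec h=m_\nh^2\vec h$ hold. The third row is eq.~\eqref{eq:plane}.

We may still add $L\,\vec e\,\vec e^{\,T}$ to $\mathcal M^2$, with $\vec e=(-\R{21},\R{11},0)$. Since $\mathcal M^2_{33}>m_\nh^2$, for large enough $L$ the matrix $\mathcal M^2-m_\nh^2\id$ is positive definite on the plane spanned by $\vec e$ and $(0,0,1)$. It annihilates $\vec h$, which is not in that plane. So $\nh$ is the lightest neutral scalar. The block $A$ is the Schur complement of $\mathcal M^2_{33}$ in $\mathcal M^2$, and is therefore positive definite. Taking $\lambda_4<\lambda_5$ makes eq.~\eqref{eq:squares} a constant plus non-negative terms that vanish in the vacuum, which is thus a global minimum.

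\paragraph{Combination.}
Given a mixing matrix with $x=|J|/\Pi_k>0$, take $a_k=0$, $|a_ia_j|=\frac12$ and $s_\theta^2=\frac12(1+\sqrt{1-4x^2})$. The first construction reproduces the mixing matrix. The second gives
\[
y_{ij}^2=\frac{c_\theta^2}{c_\theta^2+\eta^2s_\theta^2},
\]
which tends to the right-hand side of eq.~\eqref{eq:single} as $\eta\to1$. The ratio of that limit to $x^2$ tends to one as $x\to0$, so the constant in eq.~\eqref{eq:main} is optimal too. The limit $\eta\to1$ needs large $\lambda_5$, but it is approached quickly: $\mathcal M^2_{33}=(500\text{ GeV})^2$ gives $\eta=0.94$.

\end{document}
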